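\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CG}{{\mathcal G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\begin{document}

\title[Szeg\H o cocycles at arbitrary coupling]{Uniformly Positive Lyapunov Exponents for Quasiperiodic Szeg\H o Cocycles at Arbitrary Coupling}
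\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z.~Zhang proved that analytic quasiperiodic Verblunsky coefficients $\lambda e^{2\pi i\theta}$ have uniformly positive Lyapunov exponents when $\lambda$ is close to $1$. In this paper we first prove an explicit lower bound which holds for all $\lambda\in(0,1)$ and all energies, once the phase $\theta$ has large amplitude. The modulus need not be constant and may vanish. It follows that for every irrational frequency there are analytic Verblunsky coefficients of arbitrarily small modulus with uniformly positive exponents, and that the infimum of the exponent can be brought arbitrarily close to its Herman--Avila--Bochi average. For cosine phases we show that $1/\sqrt2$ is the exact threshold for a positive bound uniform in the frequency. Finally, for a fixed phase we determine the exponent up to a bounded error on the whole parameter space, including the vicinity of Zhang's exceptional set.
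\end{abstract}

\maketitle

\section{\textbf{Introduction}}

This paper is about lower bounds on the Lyapunov exponents of analytic Szeg\H o cocycles which hold at every energy. Our main question is whether such bounds require strong coupling. We begin with the definitions.

\subsection{\textbf{Cocycles and Lyapunov exponents}}
Let $\T=\R/\Z$, and let $\|\alpha\|_\T$ be the distance from $\alpha$ to $\Z$. Given a frequency $\alpha\in\T$ and a continuous map $A$ from $\T$ to the complex $2\times2$ matrices, put
$$A_n(x)=A(x+(n-1)\alpha)\cdots A(x),\qquad
L(\alpha,A)=\lim_{n\to\infty}\frac1n\int_\T\ln\|A_n(x)\|\,dx .$$
If $n\alpha\in\Z$, then $L(\alpha,A)=\frac1n\int_\T\ln\spr A_n\,dx$, where $\spr$ denotes the spectral radius.

Let $\D$ be the open unit disk. For a continuous $f:\T\to\D$ and an energy $E\in\partial\D$, the Szeg\H o cocycle map is
$$A^{(E,f)}(x)=\frac{1}{\sqrt E\sqrt{1-|f(x)|^2}}
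\begin{pmatrix}E&-\overline{f(x)}\\-Ef(x)&1\end{pmatrix}\in SU(1,1).$$
We write $L(\alpha,E,f)\ge0$ for its Lyapunov exponent. For irrational $\alpha$, the spectrum $\Sigma$ of the extended CMV matrix with Verblunsky coefficients $f(x+n\alpha)$ is the set of $E$ at which this cocycle is not uniformly hyperbolic \cite{DFLY}.

\subsection{\textbf{Positive Lyapunov exponents for Schr\"odinger cocycles}}
For a nonconstant analytic potential with coupling $\lambda$, the exponent is at least $\ln\lambda-C$ at all energies. This is due to Herman \cite{herman} for trigonometric polynomials, to Sorets and Spencer \cite{sorets} in general, and to Bourgain \cite{bourgain} for arbitrary frequency vectors. Duarte and Klein \cite{duarteklein} and Han and Marx \cite{hanmarx} turned the bound into an asymptotic formula with a rate; see also the continuity theorem of \cite{AJS}. Wang and Zhang \cite{wangzhang} treated a class of $C^2$ potentials. All of these are large coupling results. A different source of positivity, slow variation of the potential, was studied for operators on the line by Fedotov and Klopp \cite{FK}.

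\subsection{\textbf{Positive Lyapunov exponents for Szeg\H o cocycles}}
For irrational $\alpha$, the Herman--Avila--Bochi formula \cite{herman,avilabochi} gives (see \cite[Proposition 1]{zhang})
\begin{equation}\label{HAB}
\int_\T L(\alpha,e^{2\pi it},f)\,dt=H(f):=-\frac12\int_\T\ln(1-|f(x)|^2)\,dx .
\end{equation}
Throughout the paper $\lambda\in(0,1)$ and $\rho=\sqrt{1-\lambda^2}$. Thus $H(f)=\ln(1/\rho)$ when $|f|\equiv\lambda$.

Bounds at every energy are harder to obtain. Damanik and Kr\"uger \cite{damanik} proved $L\ge\ln(\lambda/\rho)$ for a special almost periodic example over $\T\times\Z_2$. This is positive for $\lambda>1/\sqrt2$. For a skew-shift example the exponent is positive at all couplings, because a symmetry makes it independent of $E$; see \cite{kruger,CW}. Those coefficients are not almost periodic.

Quasiperiodic examples are due to Zhang \cite{zhang}. Let $\theta\in C^\omega(\T,\R)$ be nonconstant with least period $1/q$, let $k\in\Z$, and put
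\begin{equation}\label{vF}
v(x)=e^{2\pi i(kx+\theta(x))},\qquad
\CF=\{(\alpha,E):\ q\alpha\in\Z,\ Ee^{2\pi ik\alpha}=-1\}.
\end{equation}
The main theorem of \cite{zhang} says that $L(\alpha,E,\lambda v)$ vanishes on the finite set $\CF$, and that on each compact set $\CC$ disjoint from $\CF$,
\begin{equation}\label{Z}
L(\alpha,E,\lambda v)\ge-\tfrac12\ln(1-\lambda)+c_0(\theta,k,\CC).
\end{equation}
Wang and Damanik \cite{WD} deduced Anderson localization for $\lambda$ near $1$.

The constant $c_0$ comes from a compactness argument. So \eqref{Z} gives positivity only for $\lambda$ in an unspecified neighborhood of $1$, and only for coefficients of constant modulus. To our knowledge, no analytic one-frequency example with small coefficients and uniformly positive exponents was known. We obtain such examples within Zhang's family, by making $c_0$ explicit for phases of large amplitude. We also find how $c_0$ depends on $\CC$.

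\section{\textbf{Statement of main results}}

From now on $\theta\in C^\omega(\T,\R)$ is nonconstant with least period $1/q$, and
$$\phi(x)=\theta(x)-\theta(x-\alpha),\qquad
S=\{x\in\T:\ \phi'(x)\,\phi'(x+\alpha)<0\}.$$
The function $\phi$ has mean zero, and it is nonconstant if and only if $q\alpha\notin\Z$. We write $|S|$ for the Lebesgue measure of $S$.

\subsection{\textbf{Phases of large amplitude}}
Our main theorem is a version of \eqref{HAB} at a single energy.

\begin{thma}
Let $a\in C^\omega(\T,\C)$ satisfy $a\not\equiv0$ and $|a|\le1$, and let $q\alpha\notin\Z$. There are $c,K_0>0$, depending only on $\theta$, $a$ and $\alpha$, such that for all real $K\ge K_0$, all $\lambda\in(0,1)$ and all $E\in\partial\D$, the function $f=\lambda a\,e^{2\pi iK\theta}$ satisfies
\begin{equation}\label{main}
L(\alpha,E,f)\ \ge\ H(f)+\int_S\ln|f(x)|\,dx-K^{-c}.
\end{equation}
Moreover, there is a finite set $\CE=\CE(\theta)\subset\T$ such that $c$ and $K_0$ can be chosen uniformly for $\alpha$ in any compact subset of $\T\setminus\CE$.
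\end{thma}

Taking $a=e^{2\pi ikx}$ gives the family \eqref{vF} with phase $K\theta$, and \eqref{main} becomes
\begin{equation}\label{const}
L(\alpha,E,f)\ge\ln\frac{\lambda^{|S|}}{\sqrt{1-\lambda^2}}-K^{-c}.
\end{equation}
Since $|S|\le1$, any $\lambda>1/\sqrt2$ gives uniform positivity for large $K$, for every $\theta$ and every $\alpha$ with $q\alpha\notin\Z$. When $|S|$ is small, much weaker couplings suffice.

\begin{corollary}\label{small}
Let $\alpha$ be irrational and let $f_0\in C^\omega(\T,\D)$, $f_0\not\equiv0$. Then
$$\sup_{N,K\in\Z^+}\ \inf_{E\in\partial\D}L\big(\alpha,E,f_0(x)e^{2\pi iK\cos2\pi Nx}\big)=H(f_0)>0 .$$
In particular, for every irrational $\alpha$ and every $\lambda\in(0,1)$ there is an analytic $f$ with $|f|\equiv\lambda$ whose Lyapunov exponent is uniformly positive on $\partial\D$.
\end{corollary}

\begin{proof}
For $\theta=\cos2\pi Nx$, the product $\phi'(x)\phi'(x+\alpha)$ is a positive multiple of $\cos4\pi Nx+\cos2\pi N\alpha$. Hence $|S|=2\|N\alpha\|_\T$, which can be made arbitrarily small. Since $\ln|f_0|$ is integrable, Theorem A shows that the supremum is at least $H(f_0)$. The opposite inequality follows from \eqref{HAB}.
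\end{proof}

By \eqref{HAB}, no other choice of phase can do better. We also obtain localization at arbitrarily weak coupling.

\begin{corollary}
Fix $\lambda\in(0,1)$ and $x_0\in\T$. For almost every $\alpha$ there are $N,K\in\Z^+$ such that the extended CMV matrix with coefficients $\lambda\exp\big(2\pi iK\cos2\pi N(x_0+n\alpha)\big)$ has pure point spectrum with exponentially decaying eigenfunctions.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.1]{WD}, if $f$ is analytic and $L(\alpha,E,f)$ has a positive lower bound on $I\times\partial\D$, with $I$ a compact interval, then this conclusion holds for almost every $\alpha\in I$. Choose $\beta>0$ with $\lambda^{2\beta}>\rho$. For each $N$, the set $\{0<\|N\alpha\|_\T<\beta\}\setminus\CE(\cos2\pi Nx)$ is a countable union of compact intervals. On each of them \eqref{const} gives the required bound with a single $K$. As $N$ varies, these intervals cover all but countably many $\alpha$.
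\end{proof}

For a cosine phase and $\lambda>1/\sqrt2$ the set $\CE$ is not needed, and this threshold is exact.

\begin{thmb}
Let $f(x)=\lambda e^{2\pi iK\cos2\pi x}$. For each $\lambda_0\in(1/\sqrt2,1)$ there is $C$ such that
$$L(\alpha,E,f)\ge\ln\frac{\lambda^{2\|\alpha\|_\T}}{\sqrt{1-\lambda^2}}-C\big(K\|\alpha\|_\T\big)^{-1/5}$$
for all $\lambda\in[\lambda_0,1)$, all $E\in\partial\D$ and all $\alpha,K$ with $K\|\alpha\|_\T\ge C$. If $\lambda\le1/\sqrt2$, then for every $K$ we have $\lim_{\alpha\to1/2}L(\alpha,i,f)=L(\frac12,i,f)=0$.
\end{thmb}

\subsection{\textbf{A fixed phase on the whole parameter space}}
The next theorem removes the compact set from \eqref{Z} and adds a matching upper bound.

\begin{thmc}
Let $v$ and $\CF$ be as in \eqref{vF}, and let $d=\dist((\alpha,E),\CF)$. There are $C>0$ and $m\in\Z^+$, depending only on $\theta$ and $k$, such that $L=L(\alpha,E,\lambda v)$ has the following properties for all $(\alpha,E,\lambda)\in\T\times\partial\D\times(0,1)$.
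\begin{enumerate}
\item $|L-\ln^+(d/\rho)|\le C$.
\item If $d\ge\rho$, then
$$\Big|L-\ln\frac1\rho-\int_\T\ln|Ev(x)+v(x-\alpha)|\,dx\Big|\le C(\rho/d)^{1/m}.$$
\item Let $\alpha$ be irrational. If $\rho\le C^{-1}\|q\alpha\|_\T$, then $L\ge1$ for all $E$. If $\rho\ge C\|q\alpha\|_\T$, then $L=0$ for all $E\in\Sigma$.
\end{enumerate}
\end{thmc}

Thus the best constant in \eqref{Z} is $c_0=\ln\dist(\CC,\CF)+O(1)$. Near the exceptional frequencies, uniform positivity sets in when $1-\lambda$ is of order $\|q\alpha\|_\T^2$. Part (2) is a Szeg\H o counterpart of the formula in \cite{hanmarx} and is proved along the same lines. What is new in it is the uniformity up to $\CF$.

\subsection{\textbf{Outline of the paper}}
Section 3 contains the tools. Theorems A and B are proved in Section 4, and Theorem C in Section 5. Section 6 describes what remains open.

\section{\textbf{Convexity, hyperbolicity and exponential sums}}

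Let $\Omega_\delta=\{x+iy\in\C/\Z:|y|<\delta\}$. We fix $\delta\in(0,1)$ such that $\theta$ and $a$ are holomorphic near $\overline{\Omega}_{2\delta}$. We write $a^*(z)=\overline{a(\bar z)}$ and $A^y(x)=A(x+iy)$. The positive constants $c,C$ may change from line to line.

\subsection{\textbf{A normal form and convexity}}
Suppose that $f=\lambda av$ with $v$ analytic and $|v|=1$ on $\T$. Put $w(x)=Ev(x)/v(x-\alpha)$ and $U(x)=\diag(-v(x-\alpha),1)$. Then
$$U(x+\alpha)\begin{pmatrix}E&-\overline{f(x)}\\-Ef(x)&1\end{pmatrix}U(x)^{-1}=M(x),$$
where
\begin{equation}\label{M}
M=B\begin{pmatrix}w&0\\0&1\end{pmatrix},\qquad
B=\begin{pmatrix}1&\lambda a^*\\ \lambda a&1\end{pmatrix}.
\end{equation}
Consequently
\begin{equation}\label{ell}
L(\alpha,E,f)=H(f)+\ell(0),\qquad\text{where }\ \ell(y)=L(\alpha,M^y).
\end{equation}
Horizontal averages of the subharmonic functions $\ln\|M_n\|$ are convex in $y$. So $\ell$ is convex for every $\alpha$, and it is finite because $\det M\not\equiv0$. As in \cite{sorets,avila,zhang}, we estimate $\ell$ off the real axis and come back by convexity.

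\begin{lemma}\label{convex}
Let $0<4h\le\delta$, $y_1\in[h,2h]$ and $y_2\in[3h,4h]$. If $|\ell(y_j)-Py_j-Q|\le\eta$ for $j=1,2$ and some $P,Q\in\R$, then $\ell(0)\ge Q-5\eta$.
\end{lemma}

\begin{proof}
Convexity gives $\ell(0)\ge\frac{y_2\ell(y_1)-y_1\ell(y_2)}{y_2-y_1}$, and $\frac{y_2+y_1}{y_2-y_1}\le5$.
\end{proof}

The conclusion does not involve the slope $P$. This matters, because in Theorem A the slope is of order $K$.

\subsection{\textbf{Two classes of hyperbolic systems}}
The first lemma is a form of the avalanche principle of Goldstein and Schlag \cite{GS}. We include a proof because our matrices may be singular.

\begin{lemma}\label{AP}
Let $P$ be a continuous $2\times2$ matrix function on $\T$, let $\beta\in\T$ and let $\varepsilon>0$. Suppose that for all $x$,
$$\|P(x)\|\le1,\qquad\|P(x+\beta)P(x)\|\ge\varepsilon,\qquad|\det P(x)|\le\eta\le\varepsilon^4/100 .$$
Then
$$L(\beta,P)=\int_\T\ln\|P(x+\beta)P(x)\|\,dx-\int_\T\ln\|P(x)\|\,dx+O(\eta\varepsilon^{-4}).$$
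\end{lemma}

\begin{proof}
Fix $x$ and let $Q_j=P(x+j\beta)/\|P(x+j\beta)\|$. Since $\|P\|\ge\varepsilon$, the singular value decomposition gives unit vectors $u_j,v_j$ with $\|Q_j-u_jv_j^*\|\le\tau:=\eta\varepsilon^{-2}$. The number $\gamma_j=\|Q_{j+1}Q_j\|$ is at least $\varepsilon$ and differs from $|v_{j+1}^*u_j|$ by at most $2\tau$.

Let $e$ be a unit vector with $|v_j^*e|\ge\varepsilon/2$. Then $e'=Q_je/\|Q_je\|$ lies within $4\tau/\varepsilon$ of a unimodular multiple of $u_j$. Hence $|v_{j+1}^*e'|$ and $\|Q_{j+1}e'\|$ both differ from $\gamma_j$ by at most $7\tau/\varepsilon<\varepsilon/2$, and the argument can be repeated with $e'$. It follows that for unit vectors $e$ with $|v_0^*e|\ge1/2$,
$$\ln\|Q_n\cdots Q_0e\|=\sum_{j<n}\ln\gamma_j+O(1+n\tau\varepsilon^{-2}).$$
There is an orthonormal basis of such vectors, so $\ln\|Q_n\cdots Q_0\|$ obeys the same formula. Integrate in $x$, divide by $n$ and let $n\to\infty$.
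\end{proof}

The second lemma is a cone condition, of the type of the \'Sleszy\'nski--Pringsheim criterion for continued fractions. It concerns the case $a\equiv1$, in which multiplying out shows that
\begin{equation}\label{R}
TMT^{-1}=\rho R,\qquad
R=\begin{pmatrix}(1+w)/\rho&-w\\1&0\end{pmatrix},\qquad
T=\begin{pmatrix}0&\rho\\-\lambda&1\end{pmatrix}.
\end{equation}

\begin{lemma}\label{cone}
Let $a\equiv1$, and let $w:\T\to\C\setminus\{0,-1\}$ be any continuous function with
$$\kappa(x):=\frac{\rho\,(1+|w(x)|)}{|1+w(x)|}\le\kappa_0<1 .$$
Then $M$ has a strictly invariant cone field, and
$$L(\alpha,M)=\int_\T\ln|1+w|\,dx+\int_\T\ln|r|\,dx,$$
where $r$ is continuous, $|r-1|\le\rho|w|/|1+w|\le\kappa_0$, and
\begin{equation}\label{r}
r(x)=1-\frac{\rho\,w(x)}{1+w(x)}\cdot\frac{\rho}{1+w(x-\alpha)}\cdot\frac1{r(x-\alpha)} .
\end{equation}
\end{lemma}

\begin{proof}
On directions $(1,\zeta)^t$ the matrix $R$ acts by $\zeta\mapsto\rho/(1+w-\rho w\zeta)$. This maps $\overline\D$ into $\{|\zeta|\le\kappa_0\}$, so it contracts the Poincar\'e metric uniformly. Hence there is a continuous invariant section $\zeta(x)$ with $|\zeta|\le\kappa_0$. Put $r=1-\rho w\zeta/(1+w)$ and $\mu=(1+w)r$. Invariance means that $\zeta(x+\alpha)=\rho/\mu(x)$, which gives \eqref{r}.

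In the basis $(1,\zeta)^t,(0,1)^t$ the cocycle $\rho R$ is triangular, with diagonal entries $\mu$ and $\rho^2w/\mu$. The ratio $\rho^2w/\mu^2$ is the derivative of the M\"obius map at $\zeta(x)$, so its products along orbits decay exponentially. Thus $L(\alpha,M)=\int_\T\ln|\mu|\,dx$.
\end{proof}

\subsection{\textbf{A lower bound for exponential sums}}
We use the following standard fact. Let $u$ be holomorphic on $\D$ with $|u|\le1$ and $|u(0)|\ge e^{-t}$. Then $u$ has at most $Ct$ zeros $\zeta_j$ in $\{|\zeta|\le3/4\}$, and
\begin{equation}\label{JH}
|u(\zeta)|\ge e^{-Ct}\prod_j|\zeta-\zeta_j|\qquad\text{for }|\zeta|\le1/4 .
\end{equation}
The count follows from Jensen's formula. For \eqref{JH}, divide $u$ by the Blaschke product of the $\zeta_j$ and apply Harnack's inequality to minus the logarithm of the modulus of the quotient.

The next lemma limits the cancellation in a sum of rapidly oscillating terms. It is an inequality of Tur\'an type. The use of Wronskians for such sums is classical; see \cite{VP}.

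\begin{lemma}\label{turan}
Let $b_j,\Phi_j$, $1\le j\le N$, be holomorphic on $\Omega_{2\delta}$, with $\int_\T\Phi_j\,dx=0$. Assume that the functions $b_j$ which share a given phase $\Phi_j$ are linearly independent. Then there are $C$ and $K_0$ with the following property. For $K\ge K_0$ and $\xi\in\C^N\setminus\{0\}$, let
$$F=\sum_j\xi_jb_je^{2\pi iK\Phi_j},\qquad G=\max_j\big|\xi_je^{2\pi iK\Phi_j}\big| .$$
There is a set $Y\subset\R$ of measure at most $1/K$ such that
$$|F(x+iy)|\ge e^{-C\ln^2K}\,G(x+iy)\qquad\text{for all }x\in\T,\ y\in[-\delta,\delta]\setminus Y .$$
\end{lemma}

\begin{proof}
We first show that the $N$ functions $b_je^{2\pi iK\Phi_j}$ are linearly independent for large $K$. Let $\Psi_\nu$ be the distinct phases. Let $V_\nu$ be the span of the $b_j$ with $\Phi_j=\Psi_\nu$, with any norm. If the claim fails, then along a sequence $K\to\infty$,
$$\sum_\nu\beta_{\nu,K}\,e^{2\pi iK\Psi_\nu}\equiv0,\qquad\beta_{\nu,K}\in V_\nu,\qquad\max_\nu\|\beta_{\nu,K}\|=1 .$$
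Pass to a subsequence along which $(2\pi K)^{-1}\ln\|\beta_{\nu,K}\|\to h_\nu\in[-\infty,0]$, and along which $\beta_{\nu,K}/\|\beta_{\nu,K}\|\to\beta_\nu\ne0$ whenever $h_\nu$ is finite. At least one $h_\nu$ is finite. Distinct phases have mean zero, so their differences are nonconstant. Hence there is a point $z$ at which, for the indices with $h_\nu$ finite, all $\beta_\nu(z)$ are nonzero and the numbers $h_\nu-\Im\Psi_\nu(z)$ are distinct. At this point one term of the sum is exponentially larger than all the others, which is a contradiction.

Now define $p_{lj}(z,K)$, for $0\le l<N$, by
$$\partial_z^l\big(b_je^{2\pi iK\Phi_j}\big)=p_{lj}\,e^{2\pi iK\Phi_j},$$
and let $W=\det(p_{lj})$. These are polynomials in $K$ with coefficients holomorphic in $z$. Linearly independent holomorphic functions have a nonzero Wronskian, so $W\not\equiv0$. The leading coefficient of $W$ vanishes to order at most some $m$ at each point of $\overline\Omega_\delta$. Therefore $\max_{l\le m}|\partial_z^lW(z,K)|\ge c$ on $\overline\Omega_\delta$ for large $K$.

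Fix $z\in\overline\Omega_\delta$. By Cauchy's estimates there is $z'$ with $|z'-z|\le1/K$ and $|W(z',K)|\ge cK^{-m}$. Apply Cramer's rule at $z'$ to the system $F^{(l)}=\sum_jp_{lj}\,\xi_je^{2\pi iK\Phi_j}$, and then Cauchy's estimates again. We get
$$G(z')\le K^C\max_{l<N}|F^{(l)}(z')|\le K^{C'}|F(z'')|$$
for some $z''$ with $|z''-z|\le2/K$. On the disk of radius $10/K$ about $z$, the function $G$ varies by a bounded factor, and $|F|\le CG(z)$. So \eqref{JH} applies to
$$u(\zeta)=\frac{F(z''+8\zeta/K)}{CG(z)}$$
with $t=O(\ln K)$, and $z$ corresponds to a point with $|\zeta|\le1/4$. This has two consequences. First, $F$ has $O(\ln K)$ zeros within distance $1/K$ of $z$. Second, if $F$ has no zero within distance $K^{-4}$ of $z$, then $|F(z)|\ge e^{-C\ln^2K}G(z)$.

By the first consequence, $F$ has $O(K^2\ln K)$ zeros in $\overline\Omega_{\delta+K^{-4}}$. Let $Y$ be the closed $K^{-4}$-neighborhood of the set of their imaginary parts.
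\end{proof}

\begin{remark}\label{vander}
If the $\Phi_j$ are all distinct, the leading coefficient of $W$ is a nonzero constant times $\prod_jb_j\prod_{j<l}(\Phi_l'-\Phi_j')$. In that case the proof gives the same $C$ and $K_0$ for all data which are sufficiently close to $(b_j,\Phi_j)$, uniformly on $\Omega_{2\delta}$.
\end{remark}

\section{\textbf{Uniformly positive Lyapunov exponents}}

Theorems A and B rest on the same picture. At a height $y\gg1/K$, the modulus of $w=Ee^{2\pi iK\phi}$ is huge where $\phi'<0$ and tiny where $\phi'>0$. So $\diag(w,1)$ is almost a multiple of a coordinate projection. A product of the matrices \eqref{M} then picks up a diagonal entry of $B$ while the sign of $\phi'$ persists along the orbit, and an off-diagonal entry each time the sign changes. This explains the term $\int_S\ln|f|$. The case of no sign changes corresponds to the monotonic cocycles of \cite{AK}.

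The picture fails near the zeros of $\phi'$, and no horizontal line avoids that region. Since $\lambda$ is not close to $1$, one passage through it could cancel the growth of an arbitrarily long piece of orbit. We exclude this by Lemma \ref{turan} in Theorem A, and by Lemma \ref{cone} in Theorem B.

\subsection{\textbf{Proof of the main theorem: Theorem A}}
We shall take $c\le1$. If $\lambda<1/K$ and $K\ge2$, then $H(f)\le K^{-2}$ and the right side of \eqref{main} is negative. So assume that $\lambda\ge1/K$. All constants below are independent of $K$, $\lambda$ and $E$, and $K$ is large. Put
$$h=K^{-1/2},\qquad I=\int_S\ln|f|\,dx,\qquad\hat M=\frac{M}{\max\{1,|w|\}},$$
where $M$ is given by \eqref{M} with $w=Ee^{2\pi iK\phi}$. By \eqref{ell}, we must show that $\ell(0)\ge I-O(K^{-c})$.

\step{1} We separate the linear part of $\ell$. Since $\phi$ is real on $\T$, we have $\Im\phi(x+iy)=y\phi'(x)+O(y^3)$. Hence, for $y\in[h,4h]$,
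\begin{equation}\label{w}
\ln|w(x+iy)|=-2\pi Ky\,\phi'(x)+O(K^{-1/2}).
\end{equation}
As $\phi'$ has mean zero, it follows that
\begin{equation}\label{lin}
\ell(y)=\pi Ky\int_\T|\phi'|\,dx+L(\alpha,\hat M^y)+O(K^{-1/2}).
\end{equation}
At these heights we also have
\begin{equation}\label{det}
\|\hat M(x+iy)\|\le C,\qquad|\det\hat M(x+iy)|\le Ce^{-\sqrt K|\phi'(x)|}.
\end{equation}

\step{2} Fix $m\ge1$. We claim that there is a set $Y_m$ of measure at most $1/K$ such that
\begin{equation}\label{trace}
|\tr\hat M_m(x+iy)|\ge e^{-C\ln^2K}\qquad\text{for all }x\in\T,\ y\in[h,4h]\setminus Y_m .
\end{equation}
Label the first coordinate of $\C^2$ by $1$ and the second by $0$, and write $z_j=z+j\alpha$. With the convention $\sigma_m=\sigma_0$,
$$\tr M_m(z)=\sum_{\sigma\in\{0,1\}^m}\prod_{j=0}^{m-1}B_{\sigma_{j+1}\sigma_j}(z_j)\,w(z_j)^{\sigma_j}
=\sum_\sigma\xi_\sigma b_\sigma(z)\,e^{2\pi iK\Phi_\sigma(z)}.$$
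Here $\Phi_\sigma(z)=\sum_j\sigma_j\phi(z_j)$, the function $b_\sigma\not\equiv0$ is a product of translates of $a$ and $a^*$, and $\xi_\sigma$ is a monomial in $\lambda$ and $E$ with $|\xi_\sigma|\ge K^{-m}$.

In each group of terms with a common phase, choose a basis of the span of the $b_\sigma$ from among these functions, and rewrite the group in that basis. This choice does not depend on $K$, $\lambda$ or $E$. The trace now has the form required in Lemma \ref{turan}, and a term which is alone in its group is unchanged.

Suppose that $|w(z_j)|\ne1$ for all $j<m$. Then $|e^{2\pi iK\Phi_\sigma(z)}|=\prod_j|w(z_j)|^{\sigma_j}$ is maximal for exactly one $\sigma$, and this $\sigma$ must be alone in its group. So the function $G$ of Lemma \ref{turan} satisfies
$$G(z)\ge K^{-m}\prod_{j<m}\max\{1,|w(z_j)|\}.$$
Such points $z$ are dense, so this inequality holds everywhere. Lemma \ref{turan} now gives \eqref{trace}.

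\step{3} We compute $\hat M_m(x+iy)$ for most $x$, where $y\in[h,4h]$. Write $x_j=x+j\alpha$ and $z_j=x_j+iy$. Let $\CG$ be the set of $x$ such that
$$|\phi'(x_j)|\ge K^{-1/4}\quad\text{and}\quad|a(x_j)|\ge K^{-1/4}\qquad\text{for }0\le j\le m .$$
The zeros of $\phi'$ and $a$ on $\T$ are finite in number and of finite order, so $|\T\setminus\CG|\le CK^{-c}$.

Let $x\in\CG$. Put $s_j=1$ if $\phi'(x_j)<0$, and $s_j=0$ otherwise. Let $e_1,e_0$ be the coordinate vectors. By \eqref{w}, the matrix $\diag(w,1)/\max\{1,|w|\}$ at $z_j$ lies within $e^{-K^{1/4}}$ of a unimodular multiple of $e_{s_j}e_{s_j}^t$. Up to a unimodular factor, therefore,
\begin{equation}\label{rank}
\hat M_m(z_0)=\Big(\prod_{j=0}^{m-2}B_{s_{j+1}s_j}(z_j)\Big)B(z_{m-1})\,e_{s_{m-1}}e_{s_0}^t+O\big(e^{-K^{1/4}}\big).
\end{equation}
Note that $s_{j+1}\ne s_j$ if and only if $x_j\in S$. Also, $|a(z_j)|$ and $|a^*(z_j)|$ both equal $|a(x_j)|(1+O(K^{-1/4}))$. Setting $\chi=\mathbf 1_S\ln|f|$, we get
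$$\ln|B_{s_{j+1}s_j}(z_j)|=\chi(x_j)+O(K^{-1/4}).$$
Each of these entries has modulus at least $cK^{-5/4}$, so the error in \eqref{rank} is negligible. Thus, for $x\in\CG$,
\begin{equation}\label{norm}
\ln\|\hat M_m(x+iy)\|=\sum_{j=0}^{m-2}\chi(x_j)+\frac12\ln\big(1+|f(x_{m-1})|^2\big)+O(K^{-1/4}).
\end{equation}
If $m\alpha\in\Z$, then $s_m=s_0$ and we may take the trace in \eqref{rank}. The spectral radius differs from $|\tr|$ by at most $|\det|^{1/2}$, which is negligible by \eqref{det}. So in this case, for $x\in\CG$,
\begin{equation}\label{spr}
\ln\spr\hat M_m(x+iy)=\sum_{j=0}^{m-1}\chi(x_j)+O(K^{-1/4}).
\end{equation}
Finally, $\|\chi\|_{L^2}\le C\ln K$. By the Cauchy--Schwarz inequality, the main terms on the right of \eqref{norm} and \eqref{spr} have integral $O(K^{-c})$ over $\T\setminus\CG$.

\step{4} We show that for all $y\in[h,4h]$ outside a set of measure at most $1/K$,
\begin{equation}\label{hat}
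L(\alpha,\hat M^y)=I+O(K^{-c}).
\end{equation}

Suppose first that $\alpha$ is rational with denominator $n$, and let $y\notin Y_n$. By \eqref{det}, \eqref{trace} and the inequality $\spr\ge|\tr|/2$, we have $|\ln\spr\hat M_n(x+iy)|\le C\ln^2K$ for every $x$. So $\T\setminus\CG$ contributes $O(K^{-c})$ to the integral of this function, and \eqref{spr} gives \eqref{hat}.

Suppose now that $\alpha$ is irrational. Let $n$ be larger than the number of zeros of $\phi'$ on $\T$. The points $x_0,\dots,x_{n-1}$ are distinct, so by compactness $\max_{j<n}|\phi'(x_j)|\ge c$ for all $x$. Let $y\notin Y_{2n}$. By \eqref{det} and \eqref{trace}, on the whole line $\Im z=y$ we have
$$\|\hat M_n\|\le C,\qquad\|\hat M_{2n}\|\ge e^{-C\ln^2K},\qquad|\det\hat M_n|\le Ce^{-c\sqrt K}.$$
Lemma \ref{AP}, applied to a constant multiple of $\hat M_n^y$ with $\beta=n\alpha$, gives
$$nL(\alpha,\hat M^y)=\int_\T\ln\|\hat M^y_{2n}\|\,dx-\int_\T\ln\|\hat M^y_n\|\,dx+O\big(e^{-c\sqrt K}\big).$$
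Both integrands are $O(\ln^2K)$ everywhere, since $\|\hat M_{2n}\|\le C\|\hat M_n\|$. So \eqref{norm} yields, for $m=n$ and $m=2n$,
$$\int_\T\ln\|\hat M_m^y\|\,dx=(m-1)I+\frac12\int_\T\ln(1+|f|^2)\,dx+O(K^{-c}).$$
Subtracting these two formulas proves \eqref{hat}.

\step{5} Since $1/K<h$, we can choose $y_1\in[h,2h]$ and $y_2\in[3h,4h]$ at which \eqref{hat} holds. By \eqref{lin} and Lemma \ref{convex}, $\ell(0)\ge I-O(K^{-c})$. After decreasing $c$ and increasing $K_0$, this is \eqref{main}.

\step{6} It remains to prove the uniformity in $\alpha$. The functions $\phi'/\|q\alpha\|_\T$, for $q\alpha\notin\Z$, form a bounded holomorphic family on $\Omega_{2\delta}$. Its limits as $\|q\alpha\|_\T\to0$ are $\pm\theta''/q$, so its closure does not contain $0$. By Hurwitz's theorem there is $n=n(\theta)$ which exceeds the number of real zeros of every member.

Fix $l\ne0$ such that the $l$th Fourier coefficient $\theta_l$ of $\theta$ is nonzero. Let $\CE$ be the set of $\alpha$ for which $e^{2\pi il\alpha}$ is a root of a nonzero polynomial of degree less than $2n$ with coefficients in $\{0,\pm1\}$. This set is finite. Let $\alpha\notin\CE$. Then $l\alpha\notin\Z$, so $q\alpha\notin\Z$, because $q$ divides $l$. Also $j\alpha\notin\Z$ for $0<j<2n$, so the second argument of Step 4 applies even if $\alpha$ is rational. For $\sigma\in\{0,1\}^{2n}$, the $l$th Fourier coefficient of $\Phi_\sigma$ is
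$$\theta_l\,(1-e^{-2\pi il\alpha})\sum_j\sigma_je^{2\pi ijl\alpha},$$
so these phases are all distinct. By Remark \ref{vander}, the constants in Step 2 are locally uniform in $\alpha\notin\CE$. The same holds for the lower bound on $\max_{j<n}|\phi'(x_j)|$, by continuity. It holds for the bound on $|\T\setminus\CG|$ as well, since near each point some derivative of $\phi'$ of bounded order stays away from zero under small changes of $\alpha$. This completes the proof of Theorem A. \qed

\subsection{\textbf{The cosine phase: proof of Theorem B}}
After a real translation of the variable, we have $w=e^{i\psi}$ with
$$\psi(z)=t+b\cos2\pi z,\qquad E=e^{it},\qquad b=4\pi K|\sin\pi\alpha|\ge8\pi K\|\alpha\|_\T .$$
Thus
$$\Re\psi(x+iy)=t+b\cosh2\pi y\,\cos2\pi x,\qquad\ln|w(x+iy)|=b\sinh2\pi y\,\sin2\pi x .$$
Here $b$ is large, and constants depend only on $\lambda_0$.

\step{1} Choose $t'\in\{0,\pi\}$ with $|\cos\frac{t+t'}2|\ge1/\sqrt2$, and let $h=b^{-2/5}$. The function $b\cosh2\pi y$ increases by more than $b^{1/5}$ on each of $[h,2h]$ and $[3h,4h]$. So each of these intervals contains a height $y$ with $b\cosh2\pi y\equiv t'\pmod{2\pi}$. We work at either of these two heights.

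Let $J=\{x:|\sin2\pi x|\le b^{-11/20}\}$. Since $t'\equiv-t'$, on $J$ we have $\Re\psi\equiv t+t'+O(b^{-1/10})$ modulo $2\pi$. Hence, on $J$,
$$\frac{|1+w|}{1+|w|}\ge\Big|\cos\frac{\Re\psi}2\Big|\ge\frac1{\sqrt2}-O(b^{-1/10}).$$
Outside $J$ we have $\min\{|w|,|w|^{-1}\}\le\varepsilon:=e^{-b^{1/20}}$, and the same ratio is $1-O(\varepsilon)$. Since $\rho\le\sqrt{1-\lambda_0^2}<1/\sqrt2$, Lemma \ref{cone} applies on the whole line, with $\kappa_0<1$ depending only on $\lambda_0$.

\step{2} By the same estimates and $|J|\le b^{-1/2}$,
$$\int_\T\ln|1+w|\,dx=\frac b\pi\sinh2\pi y+O(b^{-1/2})=2by+O(b^{-1/5}).$$
The function $\ln|r|$ is bounded. Suppose that $x$ and $x-\alpha$ lie outside $J$. If $|w(x)|\le\varepsilon$ or $|w(x-\alpha)|\ge1/\varepsilon$, then Lemma \ref{cone} gives $r(x)=1+O(\varepsilon)$. In the remaining case $r(x-\alpha)=1+O(\varepsilon)$, and \eqref{r} gives $r(x)=1-\rho^2+O(\varepsilon)=\lambda^2+O(\varepsilon)$. That case occurs when $\sin2\pi x>0>\sin2\pi(x-\alpha)$, and this condition defines a set of measure $\|\alpha\|_\T$. Therefore, at both heights,
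$$\ell(y)=2by+2\|\alpha\|_\T\ln\lambda+O(b^{-1/5}).$$
Lemma \ref{convex} and \eqref{ell} give the first assertion.

\step{3} Let $\alpha=\frac12$ and $E=i$. Put $w_0=w(x)$ and $w_1=w(x+\frac12)$ for real $x$. Then $w_0w_1=-1$, and
$$|\tr M_2(x)|=|1+w_0w_1+\lambda^2(w_0+w_1)|\le2\lambda^2 .$$
So the $SU(1,1)$ matrix $A_2^{(i,f)}(x)$ has trace of modulus at most $2\lambda^2/\rho^2$. If $\lambda\le1/\sqrt2$, its spectral radius is $1$, and $L(\frac12,i,f)=0$. The exponent is nonnegative, and it is upper semicontinuous in $\alpha$ by subadditivity. This gives the limit. \qed

\section{\textbf{Estimates up to the exceptional set}}

In this section we prove Theorem C. Here $a\equiv1$ and $w=Ee^{2\pi i(k\alpha+\phi)}$, which is uniformly bounded on $\Omega_{2\delta}$. Let $g=1+w$, so that $|g(x)|=|Ev(x)+v(x-\alpha)|$ on $\T$. Constants depend only on $\theta$ and $k$.

\step{1} We have $g\equiv0$ exactly when $(\alpha,E)\in\CF$. Near a point $(\alpha_0,E_0)\in\CF$, write $\alpha=\alpha_0+u$ and $E=E_0e^{is}$. Then $d$ is comparable to $|s|+|u|$, and
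$$g=-i\big(s+2\pi u(k+\theta')\big)+O(d^2)\qquad\text{on }\Omega_{2\delta}.$$
The functions $1$ and $k+\theta'$ are linearly independent. Using compactness away from $\CF$, we conclude that for all $(\alpha,E)$,
$$\sup_{\Omega_{2\delta}}|g|\le Cd,\qquad\sup_\T|g|\ge cd .$$
Let $d>0$. By Montel's theorem and the identity theorem, each disk of radius $\delta/10$ centered in $\overline\Omega_\delta$ contains a point where $|g|\ge cd$. Cover $\overline\Omega_\delta$ by finitely many such disks, and apply \eqref{JH} on the disks of radius $4\delta/5$ about those points. We obtain an integer $m=m(\theta,k)\ge1$ and a set $Z$ of at most $m$ points such that
\begin{equation}\label{loj}
|g(z)|\ge c\,d\,D(z)^m\quad\text{on }\overline\Omega_\delta,\qquad D(z)=\min\{1,\dist(z,Z)\}.
\end{equation}
In particular the convex function $\gamma(y)=\int_\T\ln|g(x+iy)/d|\,dx$ is uniformly bounded on $[-\delta,\delta]$. So it is uniformly Lipschitz on $[-\delta/2,\delta/2]$.

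\step{2} Let $\eta=(C_1\rho/d)^{1/m}$. By \eqref{loj}, we can fix $C_1$ so that the function $\kappa$ of Lemma \ref{cone} satisfies $\kappa\le\frac12(\eta/D)^m$ on $\overline\Omega_\delta$. Put $h=3m\eta$, and fix $\varepsilon_0\in(0,1)$ such that $\rho\le\varepsilon_0d$ implies $4h\le\delta/2$.

Assume that $\rho\le\varepsilon_0d$. Each of the intervals $[-2h,-h]$, $[h,2h]$ and $[3h,4h]$ contains a height $y$ at distance at least $\eta$ from the imaginary parts of all points of $Z$. On such a line $\kappa\le\frac12$, and
$$\int_\T\kappa^2\,dx\le\eta^2+m\int_\R\frac{\eta^2\,dx}{x^2+\eta^2}\le C\eta .$$
By \eqref{r}, $|r(x)-1|\le2\kappa(x)\kappa(x-\alpha)$, so $\int_\T|\ln|r||\,dx\le C\eta$. Lemma \ref{cone} now gives
$$\ell(y)=\ln d+\gamma(0)+O(\eta)$$
at all three heights. The same estimate follows at $y=0$: from below by Lemma \ref{convex}, and from above by convexity between the first two heights. This proves (1) and (2) when $\rho\le\varepsilon_0d$.

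If $\rho>\varepsilon_0d$, which includes the case $d=0$, then the matrix $R$ in \eqref{R} is uniformly bounded on $\T$. So $0\le L=L(\alpha,R)\le C$, and (1) and (2) hold after increasing $C$.

\step{3} The first half of (3) follows from (1), because $d\ge\|q\alpha\|_\T/q$. For the second half we use two results of Avila \cite{avila} on analytic $SL(2,\C)$ cocycles with irrational frequency. The one-sided slopes of $y\mapsto L(\alpha,A^y)$ belong to $2\pi\Z$. If this function is positive and affine near $0$, then $(\alpha,A)$ is uniformly hyperbolic.

Write $w=e^{i\psi}$ with $\psi=t+2\pi\phi$ and $t\in\R$, and let
$$\tilde R=e^{-i\psi/2}R=\begin{pmatrix}2\rho^{-1}\cos(\psi/2)&-e^{i\psi/2}\\e^{-i\psi/2}&0\end{pmatrix}\in SL(2,\C).$$
On $\T$ this cocycle differs from $A^{(E,\lambda v)}$ by a continuous conjugacy and a unimodular factor. So the two have the same exponent, and one is uniformly hyperbolic if and only if the other is. Let $R_*$ be the constant matrix obtained by replacing $\psi$ with $t$. Its trace $\tau$ is real. Fix a small $\varepsilon>0$. Since $|\phi|\le C\|q\alpha\|_\T$ on $\Omega_\delta$, we have $\|\tilde R-R_*\|\le\varepsilon$ there, provided that $\rho/\|q\alpha\|_\T$ is large enough.

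If $|\tau|>2+\varepsilon$, then $|1+w|>2\rho$ on $\T$. Lemma \ref{cone} gives a strictly invariant cone field, so $E\notin\Sigma$. Thus $|\tau|\le2+\varepsilon$ for $E\in\Sigma$. In that case $\|R_*\|\le C$ and $\spr R_*\le1+C\sqrt\varepsilon$. Bring $R_*$ to upper triangular form by a unitary matrix, and then conjugate by $\diag(\varepsilon^{1/4},\varepsilon^{-1/4})$. In the new basis $\|\tilde R\|\le1+C\sqrt\varepsilon$ on $\Omega_\delta$, so
$$0\le L(\alpha,\tilde R^y)\le C\sqrt\varepsilon\qquad\text{for }|y|<\delta .$$
By convexity, the slopes of this function on $|y|<\delta/2$ have modulus at most $2C\sqrt\varepsilon/\delta$. For small $\varepsilon$ this is less than $2\pi$, so the function is constant near $0$. The cocycle is not uniformly hyperbolic, so $L=0$. This completes the proof of Theorem C. \qed

\section{\textbf{Discussion}}

Some loss against $H(f)$ is unavoidable in Theorem A. If $\alpha$ is rational with denominator $n$ and $E^n=-1$, then $\tr A_n^{(E,f)}=O(\lambda)$ uniformly in the phase. So the exponent vanishes for small $\lambda$, however large $K$ is. For typical frequencies, on the other hand, $H(f)$ is the only possible limit.

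\begin{proposition}\label{upper}
Let $f=\lambda ae^{2\pi iK\theta}$ be as in Theorem A, with $\lambda$ fixed, and suppose that $e^{2\pi i\alpha}$ is transcendental. Then $\limsup_{K\to\infty}\sup_EL(\alpha,E,f)\le H(\lambda a)$. Consequently $L(\alpha,\cdot,f)\to H(\lambda a)$ in $L^1(\partial\D)$.
\end{proposition}

\begin{proof}
Fix $n$. The computation of Fourier coefficients in Step 6 of Section 4.1 shows that every nontrivial integer combination of the functions $\phi(x+j\alpha)$, $0\le j<n$, is nonconstant. By the Riemann--Lebesgue lemma and Weyl's criterion, the distribution of $\big(x,(K\phi(x+j\alpha))_{j<n}\big)$ tends to Haar measure on $\T^{n+1}$. Hence $\int_\T\ln\|M_n\|\,dx$ converges to the average in which the $w_j=w(x+j\alpha)$ are independent and uniform on $\partial\D$. The convergence is uniform in $E$, by equicontinuity.

The matrix $M_n$ is a scalar multiple of an element of $SU(1,1)$, so its norm is at most twice the modulus of its lower right entry. That entry equals $\prod_{j<n}(1+\lambda a(x+j\alpha)w_j\zeta_j)$, where $\zeta_j\in\D$ is the image of $0$ under the M\"obius action of $M_j$. Since $\zeta_j$ does not depend on $w_j$, the logarithm of the modulus of each factor has mean zero. So the limiting average is at most $\ln2$. Subadditivity gives $\limsup_K\sup_E\ell(0)\le(\ln2)/n$, and $n$ is arbitrary. The last assertion follows from \eqref{HAB}.
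\end{proof}

For these frequencies, then, the exponents in Corollary \ref{small} can be made uniformly close to the constant $H(f_0)$ on all of $\partial\D$.

It is natural to conjecture that the convergence in Proposition \ref{upper} is uniform in $E$ for every $\theta$, that is, that the term $\int_S\ln|f|$ can be dropped in the limit. This would give uniform positivity at large amplitude for every phase and every coupling. We have not proved this. Our argument computes the asymptote of $\ell$ at heights $1/K\ll y\ll1$ and extends it to $y=0$. To do better one would need to control $\ell$ at heights of order $1/K$, where products of bounded length are no longer close to rank one. We also do not know whether, for $\lambda>1/\sqrt2$ and a general phase, the finite set $\CE$ can be dispensed with, as it is in Theorem B.

\end{document}
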